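\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\LAut}{LAut}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title[Local automorphisms and interchangeable blocks]{Local automorphisms of finitary incidence algebras and interchangeable blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $FI(P)$ be the finitary incidence algebra of an arbitrary poset $P$ over an indecomposable commutative ring with at least three elements. We will prove that every local automorphism of $FI(P)$ is multiplicative, and we will characterize, in terms of the order, those posets for which every local automorphism is an automorphism. The only obstruction is a large family of small interchangeable subsets of $P$. Over the field with two elements, both results hold for $2$-local automorphisms, and we will determine exactly when all surjective local automorphisms are automorphisms.
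\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an algebra over a commutative ring $R$ with $1\ne0$. An $R$-linear map $\eta:A\to A$ is an \emph{$n$-local automorphism} if on any $n$ elements of $A$ it agrees with some $R$-algebra automorphism. For $n=1$ one speaks of a \emph{local automorphism}. We write $\Aut(A)\subseteq\LAut(A)$ for the sets of automorphisms and of local automorphisms. The comparison of these two sets goes back to the work of Larson and Sourour \cite{LS} on operator algebras; see also \cite{BS}.

Throughout, $R$ is indecomposable, that is, it has no idempotents besides $0$ and $1$. By $FI(P)$ we denote the finitary incidence algebra over $R$ of a poset $(P,\le)$, as defined by Khripchenko and Novikov \cite{KN}. Let $\mu_R$ be the least cardinal carrying a non-principal $|R|^+$-complete ultrafilter, with $\mu_R=\infty$ if there is none. In particular, $\mu_R=\aleph_0$ for finite $R$. In 2017, Courtemanche, Dugas and Herden \cite[Theorem 1.1]{CDH} proved that $\LAut(FI(P))=\Aut(FI(P))$ whenever $|P|<\mu_R$, that this equality fails for antichains of size at least $\mu_R$, and that surjective local automorphisms are automorphisms if $|R|\ge3$. Shortly afterwards, Khrypchenko \cite{Kder} showed that all local derivations of $FI(P)$ are derivations. In 2024, Garc\'es and Khrypchenko \cite{GK} described the much larger class of unital invertibility preservers of $FI(P)$ over a field.

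These results do not say which posets of size at least $\mu_R$ have proper local automorphisms. For a finite ring, this question concerns all infinite posets. Our answer uses the following notion.

\begin{definition}\label{def:system}
Let $Q$ be a nonempty set, $I$ an infinite set, and let $q_i$ $(q\in Q,\ i\in I)$ be pairwise distinct elements of $P$. The sets $Q_i=\{q_i:q\in Q\}$ are \emph{interchangeable blocks} if, for every permutation $\pi$ of $I$, the map which sends $q_i$ to $q_{\pi(i)}$ and fixes all other points is an order automorphism of $P$. In this case put
\[
L_q=\{x: x<q_i\text{ for at least two }i\},\qquad
M_q=\{x: x>q_i\text{ for at least two }i\}.
\]
For infinite cardinals $\kappa\le\lambda$, the blocks form a \emph{$(\kappa,\lambda)$-system} if the following holds for all $q\in Q$.
\begin{itemize}
\item[(S1)] $|Q|<\kappa$, $|I|=\lambda$, and $I$ carries a uniform $\kappa$-complete ultrafilter.
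\item[(S2)] If one of the sets $L_q$, $M_q$ is empty, then the other has size less than $\kappa$.
\item[(S3)] Every subset of $L_q$ of size $\lambda$ has an infinite subset bounded below in $P$, and every subset of $M_q$ of size $\lambda$ has an infinite subset bounded above in $P$.
\end{itemize}
\end{definition}

For $\kappa=\aleph_0$, the ultrafilter in (S1) always exists. A point of $P$ is called \emph{isolated} if it is comparable to no other point. We can now state our main result.

\begin{mtheorem}\label{thm:main}
Let $P$ be any poset and $R$ an indecomposable ring.
\begin{itemize}
\item[(a)] If $|R|\ge3$, then every local automorphism of $FI(P)$ is an injective unital $R$-algebra endomorphism.
\item[(b)] If $|R|\ge3$, then $\LAut(FI(P))=\Aut(FI(P))$ if and only if $P$ contains no $(\kappa,\lambda)$-system with $\kappa>|R|$.
\item[(c)] There exists a surjective $\eta\in\LAut(FI(P))\setminus\Aut(FI(P))$ if and only if $|R|=2$ and $P$ has infinitely many isolated points.
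\end{itemize}
For $|R|=2$, parts {\rm(a)} and {\rm(b)} hold with $2$-local in place of local automorphisms.
\end{mtheorem}

In particular, the bound on $|P|$ in \cite{CDH} can be replaced by a much weaker one.

\begin{corollary}\label{cor:orbits}
If all orbits of the group of order automorphisms of $P$ have size less than $\mu_R$, then $\LAut(FI(P))=\Aut(FI(P))$. For $|R|\ge3$ it suffices that no orbit contains an antichain of size $\mu_R$.
\end{corollary}

For classical incidence algebras the criterion takes a simple form. Components of a poset refer to its comparability graph.

\begin{itemize}
\item[] {\bf Corollary \ref{cor:locfin}.}
\emph{Let $P$ be locally finite and $|R|\ge3$. Then $FI(P)$ has a local automorphism which is not an automorphism if and only if there are a cardinal $\kappa>|R|$, equal to $\aleph_0$ or measurable, and a set $S\subseteq P$ with $|S|<\kappa$, such that $P\setminus S$ has at least $\kappa$ components of one and the same size $\nu<\kappa$.}
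\end{itemize}

By (c), part (a) is false for local automorphisms over $\mathbb Z_2$. A $(\kappa,\lambda)$-system yields non-surjective local automorphisms over $\mathbb Z_2$ as well, but we do not know whether the converse holds over this ring without $2$-locality.

Section \ref{sec:prelim} collects background. In Section \ref{sec:mult} we will view a local automorphism as an extension of $P$ by new points, each of which determines an ultrafilter on $P$. All these ultrafilters turn out to contain antichains, and this leads to (a). In Section~\ref{sec:nonsurj} we will extract a $(\kappa,\lambda)$-system from the new points and prove (b). Section \ref{sec:two} deals with $\mathbb Z_2$.

\section{Finitary incidence algebras and ultrafilters}\label{sec:prelim}

The algebra $FI(P)$ consists of the formal sums $a=\sum_{x\le y}a_{xy}e_{xy}$, $a_{xy}\in R$, such that every interval of $P$ contains only finitely many pairs $u<v$ with $a_{uv}\ne0$. Its product is given by $(ab)_{xy}=\sum_{x\le t\le y}a_{xt}b_{ty}$. We put $a_{xy}=0$ for $x\not\le y$, and write $a_x=a_{xx}$, $e_x=e_{xx}$ and $e_X=\sum_{x\in X}e_x$. The elements with zero diagonal form an ideal $Z$.

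For a unit $f$ let $\psi_f(a)=f^{-1}af$. For units $\sigma_{xy}\in R$ with $\sigma_{xy}\sigma_{yz}=\sigma_{xz}$ let $M_\sigma(a)=\sum\sigma_{xy}a_{xy}e_{xy}$, and for an order automorphism $\rho$ let $\widehat\rho(a)=\sum a_{xy}e_{\rho(x)\rho(y)}$. We will rely on two known theorems, both valid for all $P$ and all indecomposable $R$.

\begin{theorem}[Khripchenko \cite{Kaut}, cf.\ {\cite[Theorem 2.3]{CDH}}]\label{thm:aut}
Every $\varphi\in\Aut(FI(P))$ has the form $\varphi=\psi_f\circ M_\sigma\circ\widehat\rho$.
\end{theorem}

We call $\rho$ the \emph{order part} of $\varphi$. It satisfies $\varphi(a)_{\rho(x)}=a_x$. Note that a local automorphism is injective and unital, preserves idempotents, and maps $Z$ into $Z$.

\begin{theorem}[{\cite[Sections 4.2--4.4]{CDH}}]\label{thm:CDH}
A local automorphism of $FI(P)$ which induces the identity on $FI(P)/Z$ is an automorphism.
\end{theorem}

Let $c\in Z$. We call $(y,z)$ a \emph{leading pair} of $c$ if it is the only pair $(u,v)$ with $y\le u<v\le z$ and $c_{uv}\ne0$. By the finiteness condition, every nonzero $c\in Z$ has a leading pair. For such a pair,
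\begin{equation}\label{eq:lead}
(bcb')_{yz}=b_y\,c_{yz}\,b'_z\quad\text{for all }b,b'\in FI(P).
\end{equation}
In particular, $Z$ contains no nonzero idempotent. The maps $\psi_f$ and $M_\sigma$ preserve leading pairs, so $(\rho(y),\rho(z))$ is a leading pair of $\varphi(c)$ if $\varphi$ has order part $\rho$.

If $T\subseteq P$ is an up-set, then $FI(P)e_T=\{a:a_{uv}=0\text{ whenever }v\notin T\}$ is a two-sided ideal, and $\varphi$ maps it onto $FI(P)e_{\rho(T)}$.

Next we recall some set theory, cf.\ \cite[Chapter 10]{Jech}. Given an ultrafilter $\cW$ on $I$, \emph{almost all} means all elements of some member of $\cW$. The ultrafilter is \emph{uniform} if all its members have size $|I|$. For a map $h$ defined almost everywhere, $h(\cW)=\{Y:h^{-1}(Y)\in\cW\}$ is the image ultrafilter.

The \emph{completeness} of a non-principal $\cW$ is the least $\kappa$ for which there is a map $h:I\to\kappa$ with no fibre in $\cW$. Then $\cW$ is $\kappa$-complete, $h(\cW)$ is uniform on $\kappa$, and $\kappa$ is $\aleph_0$ or measurable. In either case $\kappa$ is a regular strong limit cardinal, and there are $\kappa$ cardinals below $\kappa$. We will use the following classical fact twice.

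\begin{lemma}\label{lem:ad}
For every infinite cardinal $\theta$ there are $\theta^+$ functions $\theta\to\theta$, any two of which agree at fewer than $\theta$ places.
\end{lemma}

\begin{proof}
Construct the functions recursively. If those already chosen are listed, possibly with repetitions, as $(k_\beta)_{\beta<\theta}$, choose the next one with $k(\alpha)\notin\{k_\beta(\alpha):\beta\le\alpha\}$ for all $\alpha<\theta$.
\end{proof}

\section{Multiplicativity of local automorphisms}\label{sec:mult}

It will be helpful to keep the domain and the codomain of a local automorphism apart.

\begin{notation}
A local automorphism $\eta$ of $FI(P)$ is \emph{admissible} if $|R|\ge3$ or $\eta$ is $2$-local. Fix an admissible $\eta$ and regard it as a map $FI(P)\to FI(P^*)$, where $P^*$ is a second copy of $P$. For $X\subseteq P$ define $X^*\subseteq P^*$ by
\[
\eta(e_X)\in e_{X^*}+Z.
\]
For two points $u,v$ of a poset, let $\tau(u,v)\in\{<,>,=,\parallel\}$ be the relation in which $u$ stands to $v$, where $\parallel$ means incomparable.
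\end{notation}

\subsection{Old and new points}

Everything below rests on the next lemma. The Boolean structure in it also appears in \cite[Lemma 3.20]{CDH} and in \cite{GK}.

\begin{lemma}\label{lem:three}
The map $X\mapsto X^*$ is a homomorphism of Boolean algebras. If $X,Y\subseteq P$ are disjoint or nested, then some order isomorphism $\rho:P\to P^*$ satisfies $\rho(X)=X^*$ and $\rho(Y)=Y^*$. In particular, $|X^*|=|X|$.
\end{lemma}

\begin{proof}
Let $X\cap Y=\emptyset$. If $\eta$ is $2$-local, take the order part of an automorphism agreeing with $\eta$ on $e_X$ and $e_Y$. If $|R|\ge3$, choose $s\notin\{0,-1\}$. The diagonal entries of $\eta(e_X+se_Y)$ lie in $\{0,1,s\}$, which does not contain $1+s$. Hence $X^*\cap Y^*=\emptyset$. Now choose $r\notin\{0,1\}$ and take the order part of an automorphism agreeing with $\eta$ on $e_X+re_Y$.

In both cases linearity shows that $X\mapsto X^*$ preserves disjoint unions of two sets. As $\eta$ is unital, it is a Boolean homomorphism. The case of nested sets follows.
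\end{proof}

Thus $\{x\}^*$ is a singleton for every $x\in P$, and sending $x$ to its element is an order embedding. \emph{We use it to identify $P$ with a subposet of $P^*$.} Then $X^*\cap P=X$. The points of $P$ are called \emph{old}, those of $P^*\setminus P$ \emph{new}. Every $y\in P^*$ determines an ultrafilter
\[
\cU_y=\{X\subseteq P:y\in X^*\},
\]
which is principal exactly when $y$ is old.

\begin{lemma}\label{lem:diag}
For $a\in FI(P)$ and $y\in P^*$ we have $\eta(a)_y=a_u$ for $\cU_y$-almost all $u$. Consequently,
\begin{itemize}
\item[(a)] every $\cU_y$ is $|R|^+$-complete,
\item[(b)] $\eta(ab)-\eta(a)\eta(b)\in Z$ for all $a,b\in FI(P)$,
\item[(c)] if there is no new point, then $\eta$ is an automorphism.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=\eta(a)_y$ and $X=\{u:a_u=r\}$. The value $r$ does not occur on the diagonal of $a+e_X$, hence not on that of $\eta(a)+\eta(e_X)$. This forces $y\in X^*$. In particular, every map $P\to R$ is constant almost everywhere, and (a) and (b) follow. In (c), the embedding $P\to P^*$ is an order isomorphism $\rho$, and Theorem \ref{thm:CDH} applies to $\widehat\rho^{\,-1}\circ\eta$.
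\end{proof}

By an \emph{invariant} we mean any rule $\Phi$ which assigns a value to each triple consisting of a poset, a subset and a point, and which gives isomorphic triples the same value.

\begin{lemma}\label{lem:transfer}
Let $\Phi$ be an invariant, $X\subseteq P$ and $y\in P^*$. Then
\[
\Phi(P,X,u)=\Phi(P^*,X^*,y)\quad\text{for $\cU_y$-almost all }u.
\]
In particular, for each $v\in P$ we have $\tau(u,v)=\tau(y,v)$ for $\cU_y$-almost all $u$.
\end{lemma}

\begin{proof}
Let $X'$ be the one of $X$ and $P\setminus X$ which lies in $\cU_y$, and let $Y$ be the set of all $u\in X'$ satisfying the equation. Choose $\rho$ for $Y\subseteq X'$ by Lemma \ref{lem:three}. Then $\rho(X)=X^*$, so $\rho^{-1}(y)\in Y$ and $y\in Y^*$. For the last statement take $X=\{v\}$.
\end{proof}

\subsection{Antichains}

The following result is the order-theoretic key to multiplicativity.

\begin{proposition}\label{prop:antichain}
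For every $y\in P^*$, some member of $\cU_y$ is an antichain.
\end{proposition}

\begin{proof}
Suppose not. We will construct decreasing sets $C_\alpha\in\cU_y$, for all ordinals $\alpha$, together with maximal antichains $X_\alpha$ of $C_\alpha$ which are disjoint from $C_{\alpha+1}$. This is absurd, since the $X_\alpha$ are then pairwise disjoint nonempty subsets of $P$.

Let $C_0=P$. Given $C_\alpha$, choose any maximal antichain $X_\alpha$ of it. Let $C_\alpha^+$ and $C_\alpha^-$ consist of the points of $C_\alpha$ strictly above, respectively strictly below, some point of $X_\alpha$. These three sets partition $C_\alpha$, and $X_\alpha\notin\cU_y$. Let $C_{\alpha+1}$ be the one of $C_\alpha^+$, $C_\alpha^-$ which lies in $\cU_y$, and call $\alpha$ \emph{rising} or \emph{falling} accordingly. For a limit ordinal $\delta$ put $C_\delta=\bigcap_{\alpha<\delta}C_\alpha$. It remains to show $C_\delta\in\cU_y$.

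List the rising ordinals below $\delta$ increasingly as $(\alpha_\xi)_{\xi<\theta}$, and let $X=\bigcup_{\xi<\theta}X_{\alpha_\xi}$. For $\xi<\zeta$, every point of $X_{\alpha_\zeta}$ is strictly above some point of the antichain $X_{\alpha_\xi}$, and hence is below none. Therefore $X$ is well-founded, and $X_{\alpha_\xi}$ is the set of its points of rank $\xi$.

Consider the set of ranks of those points of $X$ which are strictly below $u$. This is an invariant of $(P,X,u)$, so by Lemma \ref{lem:transfer} it is the same for all $u$ in some $V\in\cU_y$. It contains each $\xi<\theta$, because $V$ meets $C_{\alpha_\xi+1}$. Thus, for every rising $\alpha<\delta$, each point of $V$ is strictly above a point of $X_\alpha$. Dually, there is $V'\in\cU_y$ such that, for every falling $\alpha<\delta$, each point of $V'$ is strictly below a point of $X_\alpha$. Induction on $\alpha\le\delta$ now gives $V\cap V'\subseteq C_\alpha$, and so $C_\delta\in\cU_y$.
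\end{proof}

\subsection{Products}

We start with two simple observations. The second uses a device from \cite[Section 4.4]{CDH}.

\begin{lemma}\label{lem:orth}\mbox{}
\begin{itemize}
\item[(a)] If $X\cap Y=\emptyset$, then $\eta(e_X)\eta(e_Y)=0$.
\item[(b)] If $T\subseteq P$ is an up-set, then so is $T^*$, and $\eta(Ze_T)\subseteq FI(P^*)e_{T^*}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), the elements $p=\eta(e_X)$, $q=\eta(e_Y)$ and $p+q$ are idempotent. Hence $pq+qp=0$, and $pq=-pqp=qp$. So $pq$ is an idempotent in $Z$, and vanishes.

For (b), let $a\in Ze_T$ and let $\varphi$ be an automorphism agreeing with $\eta$ on $e_T+a$. Comparing diagonals, its order part maps $T$ onto $T^*$. Hence $T^*$ is an up-set and $\eta(e_T+a)\in FI(P^*)e_{T^*}$. Now subtract the case $a=0$.
\end{proof}

\begin{lemma}\label{lem:module}
For all $X\subseteq P$ and $a\in FI(P)$ we have $\eta(e_Xa)=\eta(e_X)\eta(a)$ and $\eta(ae_X)=\eta(a)\eta(e_X)$.
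\end{lemma}

\begin{proof}
The second equation is the first one for the opposite poset. Put $p=\eta(e_{P\setminus X})$. It suffices to show $p\,\eta(a)=0$ for $a\in e_XFI(P)$. Indeed, this statement for $P\setminus X$ and for $X$ gives $\eta(e_X)\eta(a)=\eta(e_X)\eta(e_Xa)=\eta(e_Xa)$ for arbitrary $a$.

So let $a=e_Xa$. By linearity we may assume that $a$ is diagonal or lies in $Z$. By Lemma \ref{lem:diag}(b), $c=p\,\eta(a)$ lies in $Z$. Suppose that it has a leading pair $(y,z)$. We will find an element $b=dw$, with $d$ diagonal and $w$ a unit, such that
\begin{equation}\label{eq:b}
\eta(b)_z=0\quad\text{and}\quad(p\,\eta(b))_{uv}=c_{uv}\ \text{ for all }u\le v\le z.
\end{equation}

{\bf Case 1:} $a$ is diagonal.\\
Let $r=\eta(a)_z$ and $b=a-re_X$. If $z\notin X^*$, then $r=0$ by Lemma \ref{lem:diag}. So $\eta(b)_z=0$ in any case, and $p\,\eta(b)=c$ by Lemma \ref{lem:orth}(a).

{\bf Case 2:} $a\in Z$.\\
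Choose an antichain $V\in\cU_z$, and let
\[
b=e_{X\setminus V}(1+a)=e_{X\setminus V}+a-e_Va.
\]
Then $\eta(b)_z=0$ and $p\,\eta(b)=c-p\,\eta(e_Va)$. The points strictly above some point of $V$ form an up-set $T$ disjoint from $V$, and $e_Va\in Ze_T$. As $z\notin T^*$, no $v\le z$ belongs to the up-set $T^*$. Now \eqref{eq:b} follows from Lemma \ref{lem:orth}(b).

In both cases, choose an automorphism $\varphi$ with $\eta(b)=\varphi(d)\varphi(w)$. By Theorem~\ref{thm:aut}, $\varphi(d)$ is conjugate to a diagonal element $d'$. Hence $\eta(b)w'=f^{-1}d'$ for suitable units $f,w'$. From $\eta(b)_z=0$ we get $d'_z=0$, and so $\eta(b)w'e_z=0$. With \eqref{eq:b} and \eqref{eq:lead} this yields
\[
0=(p\,\eta(b)w')_{yz}=(cw')_{yz}=c_{yz}w'_z.
\]
Since $w'_z$ is a unit of $R$, this is a contradiction. Thus $c=0$.
\end{proof}

To pass to arbitrary products we will use commutators with idempotents, in the spirit of Bre\v sar \cite{B}. The following result contains Theorem \ref{thm:main}(a).

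\begin{theorem}\label{thm:mult}
Every admissible local automorphism of $FI(P)$ is multiplicative.
\end{theorem}

\begin{proof}
Let $B$ be the $R$-module of all $s$ such that $\eta(sa)=\eta(s)\eta(a)$ and $\eta(as)=\eta(a)\eta(s)$ for all $a$. Lemma \ref{lem:module} applies to each of the admissible maps $\eta\circ\psi_f$, so $B$ contains all conjugates of $p=e_X$. If $s\in pFI(P)(1-p)$, then $p+s=(1+s)^{-1}p(1+s)$, whence $s\in B$. The same holds with $p$ and $1-p$ exchanged. Therefore $B$ contains every commutator $[p,a]=pa(1-p)-(1-p)ap$. For $a,b\in FI(P)$ we obtain
\begin{align*}
[\eta(p),\eta(ab)]&=\eta([p,a]b+a[p,b])\\
&=[\eta(p),\eta(a)]\eta(b)+\eta(a)[\eta(p),\eta(b)]=[\eta(p),\eta(a)\eta(b)].
\end{align*}
Thus $c=\eta(ab)-\eta(a)\eta(b)\in Z$ commutes with all $\eta(e_X)$.

Suppose that $c$ has a leading pair $(y,z)$, and choose an antichain $X\in\cU_y$. Then $X^*$ is an antichain containing $y$, so $z\notin X^*$. By \eqref{eq:lead},
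\[
c_{yz}=(\eta(e_X)c)_{yz}=(c\,\eta(e_X))_{yz}=0,
\]
a contradiction. Hence $c=0$.
\end{proof}

\section{Non-surjective local automorphisms}\label{sec:nonsurj}

The goal of this section is the following form of Theorem \ref{thm:main}(b), which includes the statement on $2$-local automorphisms over $\mathbb Z_2$.

\begin{theorem}\label{thm:crit}
For every poset $P$ and every indecomposable ring $R$, the following are equivalent:
\begin{itemize}
\item[(1)] $P$ contains a $(\kappa,\lambda)$-system with $\kappa>|R|$.
\item[(2)] Some non-surjective map is an $n$-local automorphism of $FI(P)$ for all $n$.
\item[(3)] Some admissible local automorphism of $FI(P)$ is not an automorphism.
\end{itemize}
\end{theorem}

Clearly (2) implies (3). Applying transpositions of $I$, we see that for any interchangeable blocks the set $\{q_i:i\in I\}$ is an antichain, and that
\begin{equation}\label{eq:LM}
x<q_i\iff x\in L_q,\qquad x>q_i\iff x\in M_q\qquad\text{for all }x\notin Q_i.
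\end{equation}
We first extend the ultrafilter shift of \cite[Section 3.3]{CDH} from points to blocks.

\begin{proof}[Proof that {\rm(1)} implies {\rm(2)}]
Let $\cW$ be an ultrafilter as in (S1). For a permutation $\pi$ of $I$, let $\widehat\pi$ be the induced automorphism of $FI(P)$. Call $J\in\cW$ \emph{good} for $a\in FI(P)$ if $\widehat\pi(a)=a$ for all $\pi$ fixing $I\setminus J$ pointwise. We claim that every $a$ has a good set. Let $q\in Q$.

{\bf Case 1:} $L_q$ or $M_q$ is empty.\\
The set $L_q\cup M_q$ has size less than $\kappa\le\lambda$ and is invariant under all permutations of the blocks. So it meets no block. As $\cW$ is $\kappa$-complete and $|R|<\kappa$, there is a member of $\cW$ on which $a_{q_ix}$ and $a_{xq_i}$ are independent of $i$ for all $x\in L_q\cup M_q$. For all other $x\notin Q_i$ these entries vanish by \eqref{eq:LM}.

{\bf Case 2:} $L_q$ and $M_q$ are nonempty.\\
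Suppose that for $\lambda$ many $i$ there is $x_i\notin Q_i$ with $a_{q_ix_i}\ne0$. Then $x_i\in M_q$. A point $s\in L_q$ is below all but at most one $q_i$. The finiteness condition on the intervals $[s,t]$ shows that each $t\in P$ satisfies $x_i\le t$ for only finitely many $i$. Hence the $x_i$ form a set of size $\lambda$ with no infinite subset bounded above, contrary to (S3). The dual argument applies to the entries $a_{xq_i}$. Since $\cW$ is uniform, almost all $i$ satisfy $a_{q_ix}=a_{xq_i}=0$ for all $x\notin Q_i$.

Intersect the members of $\cW$ obtained for the fewer than $\kappa$ elements $q$, and shrink further so that $a_{q_iq'_i}$ is independent of $i$ for all $q,q'\in Q$. The resulting set is good for $a$.

Now fix $0\in I$ and a bijection $\beta:I\to I\setminus\{0\}$. Given $a$, choose a good set $J$. As $J$ is infinite, some permutation $\pi$ of $I$ agrees with $\beta$ on $I\setminus J$. Put $\eta(a)=\widehat\pi(a)$. This does not depend on $\pi$, because $J$ is good. It does not depend on $J$, because a permutation chosen for $J\cap J'$ serves for both $J$ and $J'$.

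Finitely many elements have a common good set. So $\eta$ agrees with an automorphism on every finite set, and in particular is $R$-linear. If $\eta(a)=e_{q_0}$, then $a=e_{q_i}$ for some $i$. But $I\setminus\{i\}$ is good for this element, so $\eta(a)=e_{q_{\beta(i)}}\ne e_{q_0}$. Hence $\eta$ is not surjective.
\end{proof}

The proof that (3) implies (1) will take three steps. Let $\eta$ be as in (3), and keep the notation of Section \ref{sec:mult}. By Lemma \ref{lem:diag}(c) there are new points.

\begin{notation}
Let $\lambda$ be the least size of a set $Y\subseteq P$ with $Y^*\ne Y$. It is infinite. Call a set \emph{small} if its size is less than $\lambda$. Let $N\ne\emptyset$ be the set of new points $y$ such that $\cU_y$ has a member of size $\lambda$. For $y\in N$ and $u\in P$ put
\[
D_y(u)=\{v\in P:\tau(u,v)\ne\tau(y,v)\},\qquad O_y=\{u\in P:D_y(u)\text{ is small}\}.
\]
Finally, let $G=\bigcup_{y\in N}O_y$.
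\end{notation}

Note that $\cU_y$ has no small member if $y$ is new.

\subsection{Step 1: Approximating new points}\mbox{}\medskip

A counting argument will show that each point of $N$ is almost a twin of many old points.

\begin{lemma}\label{lem:small}
Let $y\in N$. Then $O_y\in\cU_y$, and $D_y(u)\subseteq G$ for $\cU_y$-almost all $u$.
\end{lemma}

\begin{proof}
The sets $P_s=\{v\in P:\tau(y,v)=s\}$, $s\in\{<,>,\parallel\}$, partition $P$. The set
\[
D=\bigcup_s\{z\in P_s^*:\tau(y,z)\ne s\}
\]
consists of new points. Let $Y\subseteq P$. For each $s$, apply Lemma \ref{lem:transfer} to the set $Y\cap P_s$ and the number of its elements $v$ with $\tau(u,v)\ne s$. Adding up gives
\begin{equation}\label{eq:count}
|D_y(u)\cap Y|=|D\cap Y^*|\quad\text{for $\cU_y$-almost all }u.
\end{equation}
In particular, there is $O\in\cU_y$ of size $\lambda$ with $|D_y(u)|=|D|$ for all $u\in O$.

Suppose that $|D|\ge\lambda$. By a recursion of length $\lambda$, choose pairwise distinct points $v(u,\alpha)\in D_y(u)$ for $u\in O$, $\alpha<\lambda$, and let $Y$ be the set of these points. By Lemma~\ref{lem:ad} there are functions $k_\xi:O\to\lambda$, $\xi<\lambda^+$, such that the sets
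\[
Y_\xi=\{v(u,k_\xi(u)):u\in O\}\subseteq Y
\]
have small pairwise intersections. Each $Y_\xi$ meets $D_y(u)$ for all $u\in O$, so \eqref{eq:count} provides a point $z_\xi\in D\cap Y_\xi^*$. For $\xi\ne\zeta$ the set $(Y_\xi\cap Y_\zeta)^*$ contains no new point. Hence the $z_\xi$ are distinct, contradicting $|Y^*|=\lambda$.

Thus $D$ is small, and $O\subseteq O_y$. As $y\in N$ was arbitrary, $N\subseteq G^*$. The set $E=\bigcup_{u\in O}D_y(u)$ has size at most $\lambda$, and \eqref{eq:count} for $P\setminus E$ shows $D\subseteq E^*$. Therefore $D\subseteq N\subseteq G^*$, and \eqref{eq:count} for $P\setminus G$ gives the second assertion.
\end{proof}

\begin{lemma}\label{lem:generic}
For $y,z\in N$ there is a relation $s(y,z)$ such that
\[
\tau(u,z)=s(y,z)=\tau(y,v)\quad\text{for all }u\in O_y,\ v\in O_z.
\]
\end{lemma}

\begin{proof}
Let $s$ be the value which $\tau(y,v)$ takes for $\cU_z$-almost all $v$. If $u\in O_y$, then $D_y(u)\notin\cU_z$, so $\tau(u,z)=\tau(u,v)=\tau(y,v)=s$ for $\cU_z$-almost all $v$. If $v\in O_z$, then $D_z(v)\notin\cU_y$, so $\tau(y,v)=\tau(u,v)=\tau(u,z)=s$ for $\cU_y$-almost all $u$.
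\end{proof}

\subsection{Step 2: Finding the blocks}\mbox{}\medskip

The blocks will be connected components of a graph on $G$. There is a model-theoretic parallel in the components of mutually algebraic structures \cite{L}, and the idea of marking different numbers of points in different components occurs in \cite{BL}.

We need to define the graph from the order alone. In any poset, write $v\approx v'$ if $\{w:\tau(v,w)\ne\tau(v',w)\}$ is small, and write
\[
u\sim v\quad\text{if}\quad\{v':v'\approx v,\ \tau(u,v')=\tau(u,v)\}\text{ is small}.
\]
Let $y,z\in N$, $u\in O_y$ and $v\in O_z$. The $\approx$-class of $v$ in $P$ is $O_z$, which is not small. By Lemma \ref{lem:generic}, $\tau(u,v')=s(y,z)$ for all $v'\in O_z$ outside the small set $D_y(u)$. Hence
\begin{equation}\label{eq:edge}
u\sim v\iff\tau(u,v)\ne s(y,z)\iff v\in D_y(u)\iff u\in D_z(v).
\end{equation}
So $\sim$ is symmetric on $G$ and makes $G$ a graph with loops. The neighbours of $u\in O_y$ form the small set $D_y(u)\cap G$. The relation $\sim$ of $P^*$ makes $G^*$ a graph as well, since every order isomorphism $P\to P^*$ taking $G$ to $G^*$ preserves $\sim$.

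\begin{lemma}\label{lem:nbr}
Let $Y,Y'\subseteq G$. If all neighbours of points of $Y$ lie in $Y'$, then all neighbours of points of $Y^*$ lie in $(Y')^*$. Moreover, $N$ is a union of components of $G^*$.
\end{lemma}

\begin{proof}
For the first claim, apply Lemma \ref{lem:transfer} to the set $G\setminus Y'$ and the truth value of ``$u\sim v$ for some $v\in G\setminus Y'$\,''. If $Y$ is a singleton, we can take $Y'$ small. So old points have only old neighbours. If $|Y|=\lambda$, we can take $|Y'|=\lambda$. So each neighbour of a point of $N$ is old or lies in $N$, and the former is excluded by symmetry.
\end{proof}

\begin{proposition}\label{prop:blocks}
There are interchangeable blocks $(Q_i)_{i\in I}$ in $P$ with $|I|=\lambda$, and a uniform ultrafilter $\cW$ on $I$ whose completeness $\kappa$ exceeds $|R|$ and $|Q|$. Moreover, for each $q\in Q$, the image of $\cW$ under $i\mapsto q_i$ is $\cU_{y_q}$ for some $y_q\in N$.
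\end{proposition}

\begin{proof}
Fix a component $C\subseteq N$ of $G^*$, and let $(C_i)_{i\in I}$ be the components of $G$. For $J\subseteq I$ put $C_J=\bigcup_{i\in J}C_i$. By Lemma \ref{lem:nbr}, $C_J^*$ is a union of components. Hence
\[
\cW=\{J\subseteq I:C\subseteq C_J^*\}
\]
is the image of $\cU_y$ under the natural map $G\to I$, for every $y\in C$. We claim that each $Y\subseteq G$ satisfies
\begin{equation}\label{eq:comp}
|Y\cap C_i|=|Y^*\cap C|\quad\text{for $\cW$-almost all }i.
\end{equation}
Let $\nu=|Y^*\cap C|$, and suppose that $J=\{i:|Y\cap C_i|\ne\nu\}$ lies in $\cW$. Put $Y_1=Y\cap C_J$ if $\nu\ne0$, and $Y_1=Y\cup C_{I\setminus J}$ if $\nu=0$. Then $Y_1$ meets no component of $G$ in exactly $\nu$ points, while $Y_1^*\cap C=Y^*\cap C$ has size $\nu$. This contradicts Lemma \ref{lem:three} for $Y_1\subseteq G$, and proves \eqref{eq:comp}.

As $C$ contains no old point, \eqref{eq:comp} for singletons shows that $\cW$ is non-principal. Its completeness $\kappa$ exceeds $|R|$ by Lemma \ref{lem:diag}(a). By \eqref{eq:comp}, $|C_i|=|C|$ for almost all $i$. Since there are $\kappa$ cardinals below $\kappa$, we can choose cardinals $\nu_i<\kappa$ such that $i\mapsto\nu_i$ is constant on no member of $\cW$. If $|C|\ge\kappa$, some $Y\subseteq G$ has $|Y\cap C_i|=\nu_i$ for almost all $i$, contrary to \eqref{eq:comp}. Therefore $|C|<\kappa$.

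From now on we will replace $I$ by members of $\cW$ as needed, leaving $G$ unchanged. Take a set $Q$ of size $|C|$ and enumerate each $C_i$ without repetition as $Q_i=\{q_i:q\in Q\}$. By \eqref{eq:comp}, $\{q_i:i\in I\}^*$ meets $C$ in a single point $y_q$. The map $q_i\mapsto i$ takes $\cU_{y_q}$ to $\cW$, so its inverse takes $\cW$ to $\cU_{y_q}$. As $y_q\in N$, we may assume that $|I|=\lambda$, and then $\cW$ is uniform.

By Lemma \ref{lem:small} and $\kappa$-completeness, we may further assume that, for all $q,q'\in Q$,
\[
q_i\in O_{y_q}\ \text{ and }\ D_{y_q}(q_i)\subseteq G\ \text{ for all }i,\qquad\tau(q_i,q_i')\text{ is independent of }i.
\]
Then \eqref{eq:edge} gives $D_{y_q}(q_i)\subseteq Q_i$, that is, $\tau(q_i,v)=\tau(y_q,v)$ for all $v\in P\setminus Q_i$. For $v$ outside all blocks, this does not depend on $i$. For $v=q'_j$ with $j\ne i$, it equals $s(y_q,y_{q'})$ by Lemma \ref{lem:generic}, which depends on neither $i$ nor $j$. So the blocks are interchangeable.
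\end{proof}

\subsection{Step 3: Bounding $L_q$ and $M_q$}\mbox{}\medskip

Steps 1 and 2 used only the diagonal entries of $\eta$. Conditions (S2) and (S3) come from the remaining entries, by way of Theorem \ref{thm:mult}.

\begin{lemma}\label{lem:realize}
Let $y\in P^*$, let $O\in\cU_y$ be an antichain, and let $f:O\to P$ satisfy $u<f(u)$ for all $u\in O$. If $a=\sum_{u\in O}e_{uf(u)}$ belongs to $FI(P)$, then $f(\cU_y)=\cU_z$ for some $z\in P^*$.
\end{lemma}

\begin{proof}
Let $K=O\cup f(O)$ and $b=e_K+a$. Then $O$ is the set of minimal points of $K$, $a^2=0$, and $2b-b^2=e_K$. Choose an automorphism $\varphi$, with order part $\rho$, such that $\eta(b)=\varphi(b)$. Both maps are multiplicative, so they also agree on $e_K$ and on $a$. In particular, $\rho(K)=K^*$. By Lemma \ref{lem:transfer}, $y$ is minimal in $K^*$, so $y=\rho(u)$ for some $u\in O$.

As $O$ is an antichain, $(u,f(u))$ is a leading pair of $a$. Thus $(y,z)$ is a leading pair of $\eta(a)$, where $z=\rho(f(u))$. For $Y\subseteq P$ we have $e_{f^{-1}(Y)}a=ae_Y$. Apply $\eta$ and compare the entries at $(y,z)$ using \eqref{eq:lead}. This shows that $y\in(f^{-1}(Y))^*$ if and only if $z\in Y^*$.
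\end{proof}

\begin{proof}[Proof that {\rm(3)} implies {\rm(1)}]
The blocks from Proposition \ref{prop:blocks} satisfy (S1), with $\kappa>|R|$. Suppose that (S2) or (S3) fails for some $q$. Passing to the opposite poset if necessary, we are in one of two cases.

{\bf Case 1:} $L_q=\emptyset$, and there is $Y\subseteq M_q$ of size $\theta=\kappa$.\\
As $\kappa$ is the completeness of $\cW$, we can choose $h:I\to\theta$ with $h(\cW)$ uniform.

{\bf Case 2:} Some $Y\subseteq M_q$ of size $\theta=\lambda$ has no infinite subset bounded above.\\
Here let $h:I\to\theta$ be a bijection. Again $h(\cW)$ is uniform.

Identify the set $Y$ with $\theta\times\theta$, take functions $k_\xi$, $\xi<\theta^+$, as in Lemma \ref{lem:ad}, and define $f_\xi:I\to Y$ by $f_\xi(i)=(h(i),k_\xi(h(i)))$. The ultrafilter $f_\xi(\cW)$ contains the graph of $k_\xi$ and no set of size less than $\theta$. So these $\theta^+$ ultrafilters are distinct. We will show that each of them, regarded as an ultrafilter on $P$, has the form $\cU_z$. Since such a point $z$ lies in $Y^*$, this contradicts $|Y^*|=\theta$.

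If $f_\xi(i)\in Q_i$ for almost all $i$, then by $\kappa$-completeness there is $q'\in Q$ with $f_\xi(i)=q'_i$ for almost all $i$. Hence $f_\xi(\cW)=\cU_{y_{q'}}$.

Otherwise $J=\{i:f_\xi(i)\notin Q_i\}$ lies in $\cW$, and $q_i<f_\xi(i)$ for $i\in J$ by \eqref{eq:LM}. In Case 1, every interval contains at most one $q_i$. In Case 2, $f_\xi$ is injective and every interval contains only finitely many points of $Y$. In both cases $\sum_{i\in J}e_{q_if_\xi(i)}\in FI(P)$. Now Lemma \ref{lem:realize} applies to $y_q$, the antichain $\{q_i:i\in J\}$ and the map $q_i\mapsto f_\xi(i)$.
\end{proof}

This completes the proof of Theorem \ref{thm:crit}.

\subsection{Bounded and locally finite posets}

In a $(\kappa,\lambda)$-system we may increase $\kappa$ to the completeness of the ultrafilter. So we may always assume that $\kappa$ is $\aleph_0$ or measurable. For two important classes of posets, the second cardinal can be dropped.

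\begin{corollary}
Let $P$ have a least and a greatest element, and let $|R|\ge3$. Then $\LAut(FI(P))\ne\Aut(FI(P))$ if and only if, for some $\kappa>|R|$ which is $\aleph_0$ or measurable, $P$ contains $\kappa$ interchangeable blocks of size less than $\kappa$.
\end{corollary}

\begin{proof}
Conditions (S2) and (S3) hold automatically, and any infinite subfamily of a family of interchangeable blocks is again such a family.
\end{proof}

\begin{corollary}\label{cor:locfin}
Let $P$ be locally finite and $|R|\ge3$. Then $FI(P)$ has a local automorphism which is not an automorphism if and only if there are a cardinal $\kappa>|R|$, equal to $\aleph_0$ or measurable, and a set $S\subseteq P$ with $|S|<\kappa$, such that $P\setminus S$ has at least $\kappa$ components of one and the same size $\nu<\kappa$.
\end{corollary}

\begin{proof}
Consider a $(\kappa,\lambda)$-system with $\kappa>|R|$ equal to $\aleph_0$ or measurable. If $s\in L_q$ and $t\in M_q$, then $[s,t]$ is infinite by \eqref{eq:LM}. So (S2) applies to every $q$, and $S=\bigcup_q(L_q\cup M_q)$ has size less than $\kappa$. Being invariant under permutations of the blocks, $S$ meets no block. By \eqref{eq:LM}, each block is a union of components of $P\setminus S$. For fixed $q$, the components of the points $q_i$ are as required.

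Conversely, enumerate $\kappa$ components of size $\nu$ as $Q_i=\{q_i:q\in Q\}$. There are fewer than $\kappa$ possibilities for the family of all relations $\tau(q_i,q'_i)$ and $\tau(q_i,x)$, where $q,q'\in Q$ and $x\in S$. Hence $\kappa$ of the components give the same family. They are interchangeable, with $L_q\cup M_q\subseteq S$, and so form a $(\kappa,\kappa)$-system.
\end{proof}

The next example shows that measurable cardinals matter even for finite rings, and that two cardinals are needed in Definition \ref{def:system}.

\begin{example}
Let $R$ be finite with $|R|\ge3$. Let $P=A\,\dot\cup\,B$, where $A$ is a countably infinite antichain, $B$ is an infinite antichain, and every point of $A$ is below every point of $B$. Let $P_1$ arise from $P$ by adding a greatest element.
\begin{itemize}
\item[(a)] $\LAut(FI(P))\ne\Aut(FI(P))$ if and only if there is a measurable cardinal $\kappa\le|B|$.
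\item[(b)] $\LAut(FI(P_1))\ne\Aut(FI(P_1))$ if and only if $B$ is uncountable.
\end{itemize}
\end{example}

\begin{proof}
Removing a finite set leaves $P$ connected, while removing $A$ leaves $|B|$ singletons. So (a) follows from Corollary \ref{cor:locfin}. In $P_1$, any $\aleph_1$ singletons from $B$ form an $(\aleph_0,\aleph_1)$-system. But there is no $(\aleph_0,\aleph_0)$-system: if the $q_i$ lie in $A$, then (S2) fails, and if they lie in $B$, then (S3) fails for $L_q=A$.
\end{proof}

\section{The field with two elements}\label{sec:two}

Let $R=\mathbb Z_2$ and $\eta\in\LAut(FI(P))$. We now regard $\eta$ as a map of $FI(P)$ into itself and make no identifications. As before, define $X^*$ by $\eta(e_X)\in e_{X^*}+Z$. The map $X\mapsto X^*$ is linear with respect to symmetric difference, and each $X^*$ is the image of $X$ under some order automorphism. In particular, $\{x\}^*=\{\rho(x)\}$ defines an injective map $\rho:P\to P$ which sends every orbit into itself. Lemma \ref{lem:three} is no longer available, but the elements $e_{xx'}$ provide a partial substitute.

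\begin{proposition}\label{prop:two}
If $P$ has only finitely many isolated points and $\rho$ is surjective, then $\eta$ is an automorphism.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:two}
\rho(x)\in X^*\iff x\in X\qquad\text{for all }x\in P,\ X\subseteq P.
\end{equation}
Let $P_0$ be the finite set of isolated points. Then $X^*=\rho(X\cap P_0)\,\triangle\,(X\setminus P_0)^*$, and $(X\setminus P_0)^*$ contains no isolated point. This gives \eqref{eq:two} for $x\in P_0$.

Now let $x<x'$. The element $n=\eta(e_{xx'})\in Z$ satisfies $n^2=0$ and has a leading pair $(y,z)$. Consider the four linear functions of $X$ given by
\[
\alpha=(e_X)_x,\quad\alpha'=(e_X)_{x'},\quad\beta=\eta(e_X)_y,\quad\beta'=\eta(e_X)_z.
\]
For $b=e_X+e_{xx'}$ and $p=\eta(e_X)$ we have
\[
b^2+b=(\alpha+\alpha'+1)e_{xx'},\qquad c:=\eta(b)^2+\eta(b)=pn+np+n.
\]
By \eqref{eq:lead}, $(cw)_{yz}=(\beta+\beta'+1)w_z$ for all $w\in FI(P)$. Note also that $\eta(b)$ satisfies every polynomial equation over $R$ which $b$ satisfies.

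If $X$ is such that $\alpha+\alpha'=1$, then $c=0$, and so $\beta+\beta'=1$. These sets $X$ span the power set of $P$. Hence $\beta+\beta'=\alpha+\alpha'$ for all $X$. If $X$ is such that $\alpha=\alpha'$, then $(b^2+b)(b+\alpha')=0$. Thus $c(\eta(b)+\alpha')=0$, and $\beta'=\alpha'$. So the linear function $\beta'+\alpha'$ vanishes on the kernel of $\alpha+\alpha'$, and equals $0$ or $\alpha+\alpha'$.

We conclude that $(\beta,\beta')$ is $(\alpha,\alpha')$ or $(\alpha',\alpha)$. In particular, there is $t\in\{y,z\}$ such that $t\in X^*\iff x\in X$ for all $X$. Taking $X=\{x\}$ shows $t=\rho(x)$. The same applies to $x'$, and \eqref{eq:two} is proved.

Since $\rho$ is surjective, \eqref{eq:two} says that $X^*=\rho(X)$. Thus $X$ is an up-set if and only if $\rho(X)$ is one, and $\rho$ is an order automorphism. Now Theorem \ref{thm:CDH} applies to $\widehat\rho^{\,-1}\circ\eta$.
\end{proof}

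It remains to collect the results.

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}(c)}]
For $|R|\ge3$, surjective local automorphisms are automorphisms by \cite{CDH}, or by Theorem \ref{thm:mult}. Let $R=\mathbb Z_2$. If $e_y=\eta(a)$, then $a\in e_x+Z$ for some $x$, and $y=\rho(x)$. So $\rho$ is surjective whenever $\eta$ is. If the set $P_0$ of isolated points is finite, Proposition \ref{prop:two} applies.

If $P_0$ is infinite, write $FI(P)=\mathbb Z_2^{P_0}\times FI(P\setminus P_0)$. By \cite[Theorem 3.11]{CDH}, an infinite cartesian power of $\mathbb Z_2$ has a bijective local automorphism which is not an automorphism. Extend it by the identity on the second factor.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:orbits}}]
In a $(\kappa,\lambda)$-system with $\kappa>|R|$ we have $\lambda\ge\mu_R$, and $\{q_i:i\in I\}$ is an antichain within one orbit. This settles the case $|R|\ge3$. For $|R|=2$ all orbits are finite by assumption. Hence $\rho$ is surjective, and the isolated points, which lie in a single orbit, are finite in number. Proposition \ref{prop:two} completes the proof.
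\end{proof}

\end{document}
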